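# Constant rank spaces of matrices over small finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_q(m,n,r)$, for $r\le m\le n$, be the largest dimension of a space of $m\times n$ matrices over $\mathbb F_q$ whose nonzero elements all have rank $r$. It is known to equal $n$ when $q>r$, and to exceed $n$ in a few sporadic binary cases. We determine it for every $q$ when $n\ge 2r-1$. It equals $n$, unless $q=2$, $n=2r-1$ and $m>r$, in which case it equals $n+1$. In particular, the bound $n$ fails for infinitely many $n$. The upper bound comes from a structure theorem: over any finite field, a constant rank $r$ space of dimension greater than $2r$ is a compression space. We also improve the general upper bound for $n<2r-1$.

## 1. Introduction

Let $1\le r\le m\le n$. A nonzero linear space of $m\times n$ matrices has *constant rank $r$* if all its nonzero elements have rank $r$. Such spaces are also called one-weight rank-metric codes; see [1, §5] for a recent treatment. Determining their largest dimension $\ell_q(m,n,r)$ over $\mathbb F_q$ is a long-standing problem.

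### Previous results

- Beasley and Laffey [3] proved that the dimension is at most $n$ if $n\ge 2r-1$ and the field has at least $r+1$ elements.
- Dumas, Gow, McGuire and Sheekey [5, Theorems 4 and 6] proved, for all $q$, that
$$n\le \ell_q(m,n,r)\le m+n-r. \tag{1}$$
- Gow [7] proved that $\ell_q(m,n,r)=n$ whenever $q\ge r+1$.
- The bound $n$ can fail over $\mathbb F_2$, by examples of Beasley [2], Boston [4] and [5]. Gow [7] lists four known counterexamples, all with $n\le5$.

The open case is therefore $q\le r$. For $q>r$, every matrix of the space maps the kernel of any nonzero member into the image of that member. This fact underlies Gow's proof, and it can fail over small fields. To my knowledge, (1) was the best general bound for $q\le r$, and it was not known whether the bound $n$ fails for infinitely many $n$.

### New results

We solve the problem in the whole Beasley–Laffey range, over every finite field.

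**Theorem 1.** *Let $1\le r\le m\le n$ and $n\ge 2r-1$. For every prime power $q$,*
$$\ell_q(m,n,r)=\begin{cases} n+1&\text{if } q=2,\ n=2r-1 \text{ and } m>r,\\ n&\text{otherwise.}\end{cases}$$

Together with [3], this shows that $\mathbb F_2$ is the only field over which the conclusion of the Beasley–Laffey theorem fails. Theorem 1 follows from a construction and a structure theorem.

**Theorem 2.** *For every $r\ge2$ there is a $2r$-dimensional space of $(r+1)\times(2r-1)$ matrices over $\mathbb F_2$ of constant rank $r$.*

Following [6], we call a constant rank $r$ space a *compression space* if, after changes of bases, all its matrices are supported on the same $i$ rows and $j$ columns, with $i+j=r$.

**Theorem 3.** *Let $\mathcal C$ be a constant rank $r$ space of matrices of any size over $\mathbb F_q$. Suppose that $\dim\mathcal C\ge 2r+1$, or that $q\ge3$ and $\dim \mathcal C\ge 2r$. Then $\mathcal C$ is a compression space.*

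For $q=2$ the threshold is optimal for every $r\ge 2$, by Theorem 2 and Lemma 5 below. For $q\ge3$ it is optimal at least for $r=2$, as the $3\times3$ alternating matrices show.

For arbitrary parameters we obtain the following bounds.

**Theorem 4.** *For all $q$ and all $1\le r\le m\le n$,*
$$\ell_q(m,n,r)\le\max\Big\{n,\ m+\Big\lfloor\frac{r-1}{q-1}\Big\rfloor\Big\}
\qquad\text{and}\qquad
\ell_q(m,n,r)\le n+\min\Big\{\frac n3,\ \frac{n-1}{q}\Big\}.$$

The first inequality contains Gow's theorem, and the spaces of Theorem 2 attain it. Section 7 gives an application to symmetric and alternating matrices.

These results do not determine $\ell_q(m,n,r)$ when $r<m\le n\le 2r-2$ and $n-m<\lfloor (r-1)/(q-1)\rfloor$. In particular, they do not settle the binary square case $r=n-1$ studied in [4].

### Method

The starting point is de Seguins Pazzis's classification of binary spaces of upper rank two [8]. He studies a matrix space through its *dual operator space*, which consists of the evaluation maps $\hat x:M\mapsto Mx$. He obtains their ranks by counting the pairs $(M,x)$ with $Mx=0$, an argument that needs no lower bound on the size of the field. Counts of this kind also appear in [5, 7].

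We use this point of view in arbitrary rank. Theorem 2 comes from prescribing the dual operators. For Theorem 3 we add a shifting argument, which shows that passing to the kernel of a dual operator of small rank loses few of the common zeros of the associated bilinear forms. Apart from (1), the proofs are self-contained.

## 2. Compression spaces

We regard $m\times n$ matrices as bilinear forms on $X\times Y$, where $X=\mathbb F_q^m$ and $Y=\mathbb F_q^n$. A *box* is a product $B=U\times V$ of subspaces $U\le X$ and $V\le Y$. Its *codimension* is
$$s(B)=\operatorname{codim}U+\operatorname{codim}V.$$
A form that vanishes on $B$ has rank at most $s(B)$. Hence a constant rank $r$ space is a compression space if and only if all its forms vanish on one box of codimension at most $r$. That codimension is then exactly $r$.

**Lemma 5.** *Let $\mathcal C$ have constant rank $r$ and vanish on $U\times V$, where $\operatorname{codim}U=i$, $\operatorname{codim}V=j$ and $i+j=r$.*

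*(a) For every nonzero $M\in\mathcal C$, the map $V\to (X/U)^*$, $v\mapsto M(\cdot,v)$, is onto.*

*(b) If $i\ge1$ then $\dim\mathcal C\le n-j$. If $j\ge 1$ then $\dim \mathcal C\le m-i$. In particular, $\dim\mathcal C\le\max(m,n)$.*

*Proof.* In suitable bases,
$$M=\begin{pmatrix} *&A(M)\\ *&0\end{pmatrix},$$
where $A(M)$ has size $i\times(n-j)$. For $M\neq0$ we have $r\le j+\operatorname{rk}A(M)$, so $A(M)$ has rank $i$. This is (a).

If $i\ge1$, the linear map sending $M$ to the first row of $A(M)$ is therefore injective, and $\dim\mathcal C\le n-j$. The other inequality follows by transposition. ∎

## 3. The binary family: proof of Theorem 2

Let $K=\mathbb F_{2^r}$, and let $\pi:K\to K/\mathbb F_2$ be the quotient map of $\mathbb F_2$-vector spaces. For $(a,c)\in K^2$ define
$$L_{a,c}:K\oplus\mathbb F_2\longrightarrow (K/\mathbb F_2)\oplus K,\qquad
L_{a,c}(h,t)=\big(\pi(ah^2+ch),\ ah+ct\big).$$
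Squaring is additive in $K$, so this expression is $\mathbb F_2$-linear in $(h,t)$. It is also $\mathbb F_2$-linear in $(a,c)$. The source has dimension $r+1$ and the target has dimension $2r-1$.

We compute the kernel for $(a,c)\ne(0,0)$.

- If $a\neq0$, the second coordinate vanishes exactly when $h=tc/a$. Then $ah^2+ch=(t^2+t)c^2/a=0$, since $t\in\mathbb F_2$. The kernel is $\{(0,0),(c/a,1)\}$.
- If $a=0$ and $c\ne0$, the second coordinate vanishes exactly when $t=0$, and the first exactly when $ch\in\mathbb F_2$. The kernel is $\{(0,0),(1/c,0)\}$.

Thus $L_{a,c}$ has rank $r$ for every $(a,c)\neq(0,0)$. In particular, the maps $L_{a,c}$ form a space of dimension $2r$. The transposes of their matrices give the required space. ∎

*Remark.* The dual operators explain the construction. Before $\pi$ is applied, evaluation at $(h,t)$ is the $K$-linear map of $K^2$ with matrix
$$\begin{pmatrix}h^2&h\\h&t\end{pmatrix}.$$
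For $t=1$ these matrices are singular, and their kernels run through all $K$-lines of $K^2$ except the line $a=0$. The quotient by $\mathbb F_2$ supplies the kernels for that last line. For $r=2$ the space is equivalent to the space $\mathcal V_3(\mathbb F_2)$ of [8], by the classification given there.

## 4. The structure theorem

Let $\mathcal C$ be a $k$-dimensional space of bilinear forms on $X\times Y$ of constant rank $r$. Define the bilinear map
$$b:X\times Y\to\mathcal C^*,\qquad b(x,y)(M)=M(x,y).$$
The map $b(x,\cdot)$ is the transpose of the dual operator $M\mapsto M(x,\cdot)$.

Let $\mathbb P$ be the uniform probability measure on $X\times Y$, and put
$$\eta=q^{-k}(1-q^{-r}),\qquad [j]=\frac{q^j-1}{q-1}\quad(j\ge0).$$
Note that $[i]+[j]\le[i+j]$.

**Lemma 6.** *We have $\mathbb P(b=0)=q^{-r}+\eta$, and $\mathbb P(b=\lambda)=\eta$ for every nonzero $\lambda\in\mathcal C^*$.*

*Proof.* This is a standard character computation; compare [5]. Let $\psi$ be a nontrivial additive character of $\mathbb F_q$. The mean of $\psi(M(x,y))$ over $y$ is $1$ if $M(x,\cdot)=0$, and is $0$ otherwise. Its mean over $(x,y)$ is therefore $q^{-\operatorname{rk}M}$. By orthogonality of characters,
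$$\mathbb P(b=\lambda)=q^{-k}\sum_{M\in\mathcal C}\psi(-\lambda(M))\,q^{-\operatorname{rk}M}
=\eta+q^{-r-k}\sum_{M\in\mathcal C}\psi(-\lambda(M)).$$
The last sum is $q^k$ if $\lambda=0$, and is $0$ otherwise. ∎

For a box $B=U\times V$ put
$$z(B)=\mathbb P\big(B\cap\{b=0\}\big).$$
For $u\in U$ and $v\in V$, define the ranks relative to $B$ by
$$\rho_B(u)=\dim b(u,V),\qquad \rho_B(v)=\dim b(U,v).$$

**Lemma 7 (shifting).** *Let $B=U\times V$ be a box and let $u\in U$. Put $V'=\{v\in V:b(u,v)=0\}$ and $B'=U\times V'$. Then*
$$s(B')=s(B)+\rho_B(u),\qquad z(B')\ge z(B)-\eta\,[\rho_B(u)].$$
*The same holds with the two factors interchanged.*

*Proof.* The first assertion is the rank–nullity theorem. For the second, let
$$E=\{(x,v)\in B:\ b(x,v)=0,\ b(u,v)\neq0\},$$
so that $\mathbb P(E)=z(B)-z(B')$. Consider the map
$$\mathbb F_q^\times\times E\to X\times Y,\qquad(\tau,x,v)\mapsto(x+\tau u,\ v).$$
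We have $b(x+\tau u,v)=\tau\, b(u,v)\neq0$. The image point therefore determines $\tau$, and then $x$. So the map is injective.

On its image, $b$ takes values in $b(u,V)\setminus\{0\}$, a set with $q^{\rho_B(u)}-1$ elements. Lemma 6 gives
$$(q-1)\,\mathbb P(E)\le(q^{\rho_B(u)}-1)\,\eta,$$
as required. ∎

Call a box $B$ *heavy* if
$$z(B)\ge q^{-r}+\eta-\eta\,[s(B)]. \tag{2}$$
By Lemma 6, the box $X\times Y$ is heavy. Since $[i]+[j]\le[i+j]$, the operation of Lemma 7 takes heavy boxes to heavy boxes.

### Proof of Theorem 3

Either hypothesis on $k$ gives both $k\ge2r$ and $q^{2r-k}\le (q-1)^2/q$. Since $\eta<q^{-k}$, we obtain
$$\eta<q^{-2r}\qquad\text{and}\qquad q^r\eta<(q-1)^2q^{-r-1}. \tag{3}$$

Suppose that $\mathcal C$ is not a compression space. Among the heavy boxes of codimension at most $r-1$, choose one, $B=U\times V$, of largest codimension $s$. Put $t=r-s\ge1$ and $\rho=\rho_B$. Define the subspaces
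$$U_0=\{u\in U:\rho(u)=0\},\qquad V_0=\{v\in V:\rho(v)=0\},$$
and let $\alpha=\dim U/U_0$ and $\beta=\dim V/V_0$.

The map $b$ vanishes on $U_0\times V$ and on $U\times V_0$. These boxes must have codimension greater than $r$, so
$$\alpha\ge t+1,\qquad \beta\ge t+1. \tag{4}$$
By Lemma 7, a vector with $1\le\rho\le t-1$ would give a heavy box of codimension between $s+1$ and $r-1$. Hence
$$\rho\ge t\quad\text{on } U\setminus U_0\text{ and on } V\setminus V_0. \tag{5}$$

**Case 1: some vector of $U$ or $V$ has $\rho=t$.**

By symmetry we may assume that it is a vector $u\in U$. Let $B'=U\times V'$ be as in Lemma 7. The subspace $V'$ contains $V_0$ and has codimension $t$ in $V$.

For $v\in V$, the proportion of $x\in U$ with $b(x,v)=0$ is $q^{-\rho(v)}$. Since $\mathbb P(B)=q^{-s}$, (5) gives
$$z(B')\le q^{-s}\Big(q^{-\beta}+(q^{-t}-q^{-\beta})\,q^{-t}\Big).$$
Multiplying by $q^r=q^{s+t}$ and using (4), we get
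$$q^rz(B')\le q^{-t}+q^{t-\beta}(1-q^{-t})\le 1-(1-q^{-1})(1-q^{-t}). \tag{6}$$

On the other hand, $[s]\le(q^s-1)[t]$, so $[s]+[t]\le q^s[t]$. By (2) and Lemma 7,
$$z(B')\ge q^{-r}-\eta\big([s]+[t]\big)\ge q^{-r}-\eta\, q^s[t].$$
Now (3) yields
$$q^rz(B')>1-(q-1)^2q^{-t-1}[t]=1-(1-q^{-1})(1-q^{-t}).$$
This contradicts (6).

**Case 2: $\rho\ge t+1$ on $U\setminus U_0$ and on $V\setminus V_0$.**

By symmetry we may assume that $\alpha\ge\beta$. Counting the zeros of $b$ in $B$ according to their first coordinate gives
$$z(B)\le q^{-s}\Big(q^{-\alpha}+(1-q^{-\alpha})\,q^{-t-1}\Big).$$
Hence
$$q^rz(B)<q^{t-\alpha}+q^{-1}. \tag{7}$$
By (4), the right side is at most $2/q\le1$. If $s\le1$, then (2) would give $q^rz(B)\ge1$. So $s\ge2$.

Suppose that $\alpha=t+1$, so that also $\beta=t+1$. The map $b$ is constant on each coset of $U_0\times V_0$ in $B$. It is nonzero on at least one of them, because $U_0\ne U$. That coset has probability
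$$q^{-s-2t-2}=q^{s-2-2r}\ge q^{-2r}>\eta,$$
contrary to Lemma 6.

Therefore $\alpha\ge t+2$, and (7) gives $q^rz(B)<q^{-1}+q^{-2}$. However, (2), (3) and $[s]<q^s/(q-1)$ give
$$q^rz(B)>1-(q-1)q^{-t-1}\ge1-q^{-1}+q^{-2}\ge q^{-1}+q^{-2}.$$
This contradiction completes the proof. ∎

## 5. Proof of Theorem 1

By Lemma 5, a constant rank space of dimension greater than $n$ is not a compression space. Theorem 3 therefore gives, for all $r\le m\le n$,
$$\ell_2(m,n,r)\le\max\{n,\,2r\},\qquad \ell_q(m,n,r)\le\max\{n,\,2r-1\}\quad(q\ge3). \tag{8}$$
Together with the lower bound in (1), this proves Theorem 1 unless $q=2$ and $n=2r-1$.

Assume that $q=2$ and $n=2r-1$. If $m=r$, every constant rank $r$ space is a compression space, so $\ell_2(m,n,r)=n$. If $m>r$, then $r\ge2$. Adding $m-r-1$ zero rows to the matrices of Theorem 2 gives a space of dimension $2r=n+1$. By (8), this is the maximum. ∎

## 6. Proof of Theorem 4

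The next lemma is a quantitative replacement, valid for every $q$, for the kernel-to-image principle used in [7]. Its proof uses the power-sum argument of Chevalley and Warning.

**Lemma 8.** *Let $\mathcal C$ be a constant rank $r$ space of linear maps $X\to W$ over $\mathbb F_q$. Suppose that $x\in X$ is annihilated by some nonzero $J\in\mathcal C$. Then*
$$\dim\mathcal Cx\le r+\frac{r-1}{q-1}.$$

*Proof.* Choose linear maps $S:\mathbb F_q^r\to X$ and $R:W\to\mathbb F_q^r$ with $RJS=I_r$. Let $j=\dim(\mathcal Cx\cap\ker R)$, so that $\dim \mathcal Cx\le r+j$. We may assume that $j\ge1$.

Choose $M_1,\dots,M_j\in\mathcal C$ such that $M_1x,\dots,M_jx$ is a basis of $\mathcal Cx\cap\ker R$. For $w=(w_1,\dots,w_j)$ write $M_w=\sum_i w_iM_i$, and consider the polynomial
$$f(w)=\det\big(R(J+M_w)S\big)-\det\big(RM_wS\big).$$
The terms of degree $r$ cancel, so $\deg f\le r-1$. Also $f(0)=1$.

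Let $w\in\mathbb F_q^j$ be nonzero. The images of $J+M_w$ and of $M_w$ have dimension at most $r$, and both contain the nonzero vector $M_wx\in\ker R$. Hence $R(J+M_w)$ and $RM_w$ have rank less than $r$, and $f(w)=0$.

Thus $\sum_{w\in\mathbb F_q^j}f(w)=1$. Every polynomial of degree less than $j(q-1)$ has sum zero over $\mathbb F_q^j$. Therefore $j(q-1)\le r-1$. ∎

Now let $\mathcal C$ be a constant rank $r$ space of $m\times n$ matrices of dimension $k>n$. By transposing, regard it as a space of maps $\mathbb F_q^m\to\mathbb F_q^n$. Put $\mathcal C_x=\{M\in\mathcal C:Mx=0\}$. Counting the pairs $(M,x)$ with $Mx=0$ in two ways gives
$$\sum_{x\in\mathbb F_q^m}|\mathcal C_x|=q^m+(q^k-1)q^{m-r}.$$
As in [7], we observe that the right side is not divisible by $q^{m-r+1}$. So some $x$ satisfies $\dim\mathcal C_x\le m-r$.

Since $k>n$, we have $\mathcal C_x\ne0$, and Lemma 8 applies. It gives
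$$k=\dim\mathcal C_x+\dim\mathcal Cx\le m+\frac{r-1}{q-1}.$$
This proves the first inequality of Theorem 4.

For the second, put $e=k-n>0$. By (1), the inequality just proved, and (8), respectively,
$$e\le n-r,\qquad (q-1)e\le r-1,\qquad n+e\le2r.$$
The first two give $qe\le n-1$. The first and third give $3e\le n$. ∎

## 7. Symmetric and alternating matrices

**Corollary 9.** *Let $\mathcal C$ be a constant rank $r$ space of symmetric, or of alternating, bilinear forms on $\mathbb F_q^n$, with $\dim\mathcal C>2r$. Then $r$ is even, the forms have a common totally isotropic subspace of codimension $r/2$, and $\dim\mathcal C\le n-r/2$.*

*Consequently, if $r$ is even and $n\ge5r/2$, the largest dimension of a constant rank $r$ space of symmetric, or of alternating, $n\times n$ matrices is exactly $n-r/2$, over every finite field.*

*Proof.* By Theorem 3, $\mathcal C$ vanishes on a box $U_1\times V_1$ of codimension $r$. It then vanishes on $V_1\times U_1$ as well. Hence it vanishes on $U\times V$, where $U=U_1\cap V_1$ and $V=U_1+V_1$. This box also has codimension $r$.

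By Lemma 5(a), every nonzero $M\in\mathcal C$ induces a nondegenerate form on $V/U$. If there were a vector $v\in V\setminus U$, then $M\mapsto M(\cdot,v)$ would embed $\mathcal C$ in $(V/U)^*$, which has dimension at most $r$. So $U=V$, and this subspace has codimension $r/2$. Lemma 5(b) gives $\dim\mathcal C\le n-r/2$.

If $n\ge 5r/2$, spaces of dimension at most $2r$ also satisfy this bound. To attain it, use (1) to choose a space $\mathcal A$ of $(r/2)\times(n-r/2)$ matrices of constant rank $r/2$ and dimension $n-r/2$. The matrices
$$\begin{pmatrix}0&A\\ \pm A^{T}&0\end{pmatrix},\qquad A\in\mathcal A,$$
form the required space, with the sign $+$ in the symmetric case and $-$ in the alternating case. ∎
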